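\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\hn}[1]{\|#1\|_H}
\newcommand{\tn}[1]{\|#1\|_H^{\mathrm{top}}}

\title{Satellite operators and the homology norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K40, 57N70}
\keywords{Knot concordance, satellite knots, Casson--Gordon invariants}

\begin{document}

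\begin{abstract}
We determine when one satellite operator dominates another in the homology norm of Cochran and Harvey. For patterns $P$ and $Q$, we prove that $\hn{P(K)}-\hn{Q(K)}$ is bounded above, as $K$ ranges over all knots, if and only if the winding number of $Q$ divides that of $P$. This holds both smoothly and topologically. It follows that only the operators of winding number $\pm1$ preserve the homology metric up to a bounded error. In particular, cables of odd winding number can lower the homology norm by an arbitrarily large amount. The examples are built by gluing a tangle to its mirror image along a rotation.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every knot $K\subset S^3$ bounds a smooth nullhomologous disk in some compact, oriented, simply connected smooth 4-manifold $V$ with boundary $S^3$. The \emph{homology norm} $\hn{K}$, introduced by Cochran and Harvey \cite{CH}, is the least value of $\frac12(b_2(V)+|\sigma(V)|)$ among such manifolds. It is a lower bound for the slice genus, and it vanishes exactly when $K$ is slice in a homotopy 4-ball. Setting $d_H(K,J)=\hn{K\#-J}$ gives a pseudometric on the concordance group. Topological manifolds and locally flat disks give analogues $\tn{K}$ and $d_H^{\mathrm{top}}$.

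A pattern $P\subset S^1\times D^2$ acts on the concordance group by the satellite operation $K\mapsto P(K)$, and the homology norm is well suited to this action. Building on \cite{CFHH,CDR}, Cochran and Harvey proved that patterns of strong winding number $\pm1$ preserve $d_H$, which they took as evidence that the concordance group is self-similar. They also showed that operators of winding number zero have bounded image, that operators with equal winding numbers are a bounded distance apart, and that operators whose winding numbers differ in absolute value are not. Miller \cite{Mil19} treated opposite winding numbers for the slice genus metric.

These results leave open what an operator of winding number $w$ does to the norm when $|w|\geq2$. It cannot raise the norm by more than a constant, and several facts suggest that it might not lower it either. Such an operator is injective on knots modulo $\Z[1/w]$-homology concordance \cite{CDR}. By Litherland's formula \cite{Lit79}, it changes the lower bound coming from Levine--Tristram signatures by a bounded amount; compare \cite{FMP} for the topological slice genus. When $w$ is odd, even the Casson--Gordon bounds from the double branched cover survive cabling, as Miller observed for her examples in \cite{Mil22}. Our first theorem shows that the norm can nevertheless drop, and gives the complete rule for comparing two operators.

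\begin{thm}\label{thm:main}
Let $P$ and $Q$ be patterns. There is a constant $C$ such that
\[
\hn{P(K)}\leq \hn{Q(K)}+C\qquad\text{for every knot }K
\]
if and only if the winding number of $Q$ divides the winding number of $P$. The same statement holds for $\tn{\cdot}$.
\end{thm}

Thus the function $K\mapsto\hn{P(K)}$, known up to a bounded error, determines the winding number of $P$ up to sign. It sees more than the set of prime factors: for instance, it separates winding number $3$ from $9$, and $2$ from $4$. Theorem~\ref{thm:main} follows from a quantitative statement, in which $K_{w,1}$ denotes the $(w,1)$-cable of $K$.

\begin{thm}\label{thm:quant}
Let $w\geq1$, let $p$ be a prime, and let $n$ be the smallest power of $p$ which does not divide $w$. For every $j\geq1$ there is a knot $K$ such that
\[
\tn{K_{w,1}}=\hn{K_{w,1}}=nj,
\]
while every pattern $Q$ with winding number divisible by $n$ satisfies
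\[
\hn{Q(K)}\leq(n-2)j+C(Q,n).
\]
The constant $C(Q,n)$ depends only on $Q$ and $n$.
\end{thm}

For example, there are knots of homology norm $3j$ whose $(3,1)$-cables have homology norm at most $j+C$. The case $w=1$ gives a converse to the isometry theorem of Cochran and Harvey.

\begin{cor}\label{cor:iso}
Let $P$ be a pattern of winding number $w$, and let $d$ be $d_H$ or $d_H^{\mathrm{top}}$. The quantity $|d(P(K),P(J))-d(K,J)|$ is bounded if and only if $w=\pm1$. Moreover, suppose that
\[
d(P(K),P(J))\geq c\,d(K,J)-C
\]
for some constants $c,C$ and all knots $K,J$. Then $c\leq1-2/p$ for every prime $p$ dividing $w$.
\end{cor}

The knots in Theorem~\ref{thm:quant} are unions of a tangle and its mirror image, glued by a rotation of order $n$. For $n=2$ they are strongly negative amphichiral. In that case the 4-manifold behind our upper bound is a version of the twisted interval bundle in Kawauchi's proof of rational sliceness \cite{Kaw}, and Miller \cite{Mil22} showed that such knots can have large slice genus. For $n>2$, the rotation provides a 4-manifold in which the meridian is divisible by $n$ in homology. Such divisibility is familiar from rational concordance \cite{Cha07}. For the lower bound we adapt Gilmer's genus bound \cite{Gil}, and we follow Miller's method of tying in pairs of mirror image knots with rapidly growing signatures.

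\begin{rem}
By Corollary~\ref{cor:iso}, operators of even winding number are not quasi-isometric embeddings for $d_H$. For odd $|w|\geq3$ we do not settle that question; the corollary only restricts the multiplicative constant. We also make no claim about the slice genus of odd cables, since our upper bound is specific to the homology norm.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:background} reviews the homology norm and Casson--Gordon signatures, and proves the lower bound that we need. Section~\ref{sec:double} introduces rotated doubles of tangles and bounds the norms of their satellites from above. Section~\ref{sec:color} studies the colorings of one rotated double. The results stated above are proved in Section~\ref{sec:proofs}, which ends with examples.

\section{The homology norm and Casson--Gordon signatures}\label{sec:background}

All knots, tangles and manifolds are oriented. We write $U$ for the unknot, $E(K)$ for the exterior of $K$, and $M_K$ for the $0$-surgery on $K$. For a compact 4-manifold $Y$, the largest dimensions of positive and negative definite subspaces of $H_2(Y;\Q)$ are denoted $b^+(Y)$ and $b^-(Y)$.

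\subsection{The homology norm}
A \emph{filling} of $K$ is a compact connected 4-manifold $W$ with $\partial W=M_K$, such that $\pi_1(W)$ is normally generated by a meridian and $H_1(M_K)\to H_1(W)$ is an isomorphism. Attaching a 2-handle along the meridian gives a manifold $V$ as in the introduction, with the same intersection form. Conversely, the exterior of a nullhomologous disk in $V$ is a filling. Hence \cite[Section 3]{CH}
\[
\hn{K}=\min_W\,\max\{b^+(W),b^-(W)\},
\]
where $W$ ranges over smooth fillings. Topological fillings give $\tn{K}$. Both functions are pseudonorms on the concordance group and are unchanged by reversal. They satisfy
\[
\tn{K}\leq\hn{K}\leq g_4(K),
\]
where $g_4$ is the smooth slice genus; see \cite[Section 3]{CH}. The next lemma is standard, and its first part is \cite[Proposition 6.3]{CH}.

\begin{lem}\label{lem:basic}
Let $\|\cdot\|$ be either homology norm.
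\begin{enumerate}
\item If $P$ and $P'$ have the same winding number, then $\|P(K)\#-P'(K)\|$ is bounded independently of $K$.
\item For every pattern $P$ and knot $K$, we have $\|P(K)\|\leq\|K\|+\|P(U)\|$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the patterns are homologous, so they cobound a surface in $S^1\times D^2\times[0,1]$. This gives a cobordism of fixed genus between the satellites. For (2), take a nullhomologous disk for $K$ in $V$, and remove a small ball centered on it. The result is an annulus from $K$ to $U$ which respects Seifert framings. Placing $P\times[0,1]$ in its neighborhood gives a nullhomologous annulus from $P(K)$ to $P(U)$. Cap it off with a manifold and disk realizing $\|P(U)\|$.
\end{proof}

\begin{lem}\label{lem:bplus}
If $Y\subset Y'$ are compact 4-manifolds, then
\[
b^\pm(Y)\leq b^\pm(Y')\leq b^\pm(Y)+\dim H_2(Y',Y;\Q).
\]
\end{lem}
\begin{proof}
The inclusion preserves intersection numbers, so it is injective on definite subspaces. A definite subspace of $H_2(Y';\Q)$ meets the image of $H_2(Y;\Q)$ in codimension at most $\dim H_2(Y',Y;\Q)$, and the intersection lifts to a definite subspace of $H_2(Y;\Q)$.
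\end{proof}

\subsection{Colorings}
Fix a prime $q$ and an element $\theta\in\F_q\setminus\{0,1\}$. Let $G$ be the fundamental group of the complement of a link in $S^3$ or of a tangle in a ball, and let $\lk\colon G\to\Z$ send every positive meridian to $1$. A \emph{$\theta$-coloring} is a homomorphism $\rho\colon G\to\Aff(\F_q)$ of the form
\[
\rho(g)(x)=\theta^{\lk(g)}x+u(g).
\]
We use the same term for the punctured boundary sphere of a tangle. The colorings form a vector space under addition of the functions $u$. A coloring is \emph{trivial} if its image fixes a point of $\F_q$. The trivial colorings form a line, and we denote its codimension by $d_\theta$. An unlink with $m+1$ components has $d_\theta=m$. A knot $J$ has $d_\theta(J)>0$ exactly when its Alexander polynomial satisfies $\Delta_J(\theta)=0$ in $\F_q$.

\begin{lem}\label{lem:image}
Let $\Gamma$ be the image of a nontrivial coloring. Then $[\Gamma,\Gamma]$ is the group of all translations, and the centralizer of $\Gamma$ in $\Aff(\F_q)$ is trivial.
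\end{lem}
\begin{proof}
The image of a meridian has exactly one fixed point. If $\Gamma$ were abelian, all of $\Gamma$ would fix that point. Hence $[\Gamma,\Gamma]$ contains a nonzero translation, which generates all translations because $q$ is prime. An affine map commuting with all translations is a translation, and no nonzero translation commutes with the image of a meridian.
\end{proof}

\begin{lem}\label{lem:cable}
Let $w\geq1$ and $\omega=\theta^w\neq1$. Restriction to $E(K)\subset E(K_{w,1})$ is an isomorphism from the $\theta$-colorings of $K_{w,1}$ to the $\omega$-colorings of $K$. It matches the trivial colorings on the two sides.
\end{lem}
\begin{proof}
Let $\mu,\lambda$ be the meridian and longitude of $K$. The group of the cable is obtained from that of $K$ by adjoining a generator $c$ and the relation $c^w=\mu\lambda^w$. The linking numbers of $c$ and $\mu$ with the cable are $1$ and $w$. If $\rho$ is an $\omega$-coloring of $K$, then $\rho(\lambda)$ is a translation commuting with $\rho(\mu)$, so it is the identity. There is exactly one affine map with linear part $\theta$ and $w$th power $\rho(\mu)$, namely the one with the same fixed point as $\rho(\mu)$. So $\rho$ extends uniquely, and the extension is trivial exactly when $\rho$ is.
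\end{proof}

\subsection{Casson--Gordon signatures}
Let $n>1$ be a power of a prime $p$. For a knot $J$, let $\Sigma_n(J)$ be its $n$-fold cyclic branched cover, and let $M_n$ be the $n$-fold cyclic cover of $M_J$. Then $H_1(M_n)=H_1(\Sigma_n(J))\oplus\Z$, and the first summand is finite. A character $\chi\colon H_1(\Sigma_n(J))\to\Z/q$ therefore gives a map $H_1(M_n)\to\Z/q\times\Z$. Casson and Gordon \cite{CG} associate to it a Witt class $\tau(J,\chi)$ over $\C(t)$, with rational coefficients. We write $\sigma(J,\chi)\in\Q$ for its signature $\sigma_1\tau(J,\chi)$ at $t=1$. We need two properties.

\begin{itemize}
\item[(CG1)] Suppose that $M_n$ bounds a compact topological 4-manifold $Y$, and that the map above extends to $H_1(Y)\to\Z/q^k\times\Z$, where $\Z/q\subset\Z/q^k$. Then
\[
|\sigma(J,\chi)|\leq\dim H_2(Y;\C(t))+b_2(Y).
\]
Here $\Z/q^k$ acts on $\C(t)$ by roots of unity and $\Z$ acts by powers of $t$. This holds because $\tau(J,\chi)$ is the difference of the twisted and untwisted intersection forms of $Y$. See \cite{CG}, and \cite{FQ} for the foundations in the topological category.

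\item[(CG2)] Let $e\subset S^3\setminus J$ be an unknot in $S^3$ with $\lk(e,J)=0$, and let $e_1,\dots,e_n$ be its lifts to $\Sigma_n(J)$. Let $J'$ be the \emph{infection} of $J$ along $e$ by a knot $L$, obtained by tying the strands through a disk bounded by $e$ into $L$, with framing zero. The natural degree one map identifies $H_1(\Sigma_n(J'))$ with $H_1(\Sigma_n(J))$, compatibly with deck transformations and with curves disjoint from the infection. Under this identification \cite[Theorem 2]{Lit84},
\[
\sigma(J',\chi)=\sigma(J,\chi)+\sum_{l=1}^n\sigma_L\bigl(e^{2\pi i\chi(e_l)/q}\bigr),
\]
where $\sigma_L$ is the Levine--Tristram signature function. The sign convention for $\sigma_L$ will not matter.
\end{itemize}

Now suppose that $\theta\in\F_q^\times$ has order $n$. A $\theta$-coloring $\rho$ of $J$ takes the kernel of $\lk$ modulo $n$ to translations, and it kills the $n$th power of a meridian. It therefore defines a character $\chi_\rho$ of $H_1(\Sigma_n(J))$. Since $n$ is invertible in $\F_q$, the map $\rho\mapsto\chi_\rho$ identifies colorings modulo trivial colorings with an eigenspace of the deck transformation on $\operatorname{Hom}(H_1(\Sigma_n(J)),\F_q)$. The parameters $\theta^{\pm1}$ account for the eigenvalues $\theta^{\pm1}$. If $\lk(e,J)=0$ and $\rho(e)$ is translation by $x$, then
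\begin{equation}\label{eq:lifts}
\text{the values of $\chi_\rho$ on the lifts of $e$ are }x,\theta x,\dots,\theta^{n-1}x.
\end{equation}

The following is Gilmer's argument \cite{Gil}, applied to a filling and to one pair of eigenspaces.

\begin{prop}\label{prop:lower}
Let $\theta\in\F_q^\times$ have order $n$. If $2\tn{J}<d_\theta(J)$, then $J$ has a nontrivial $\theta$-coloring or $\theta^{-1}$-coloring $\rho$ with
\[
|\sigma(J,\chi_\rho)|\leq2n\,d_\theta(J).
\]
\end{prop}
\begin{proof}
Choose a topological filling $W$ with $b=b_2(W)<d_\theta(J)$. We have $H_1(W)=\Z$. The group $H_2(W)$ is free, because its torsion is that of $H^3(W)\cong H_1(W,\partial W)=0$. So $H_2(W)$ and $H_2(W,\partial W)$ have dimension $b$ with coefficients in any field.

We will use the following specialization principle. If $C_*$ is a finite free complex over a domain $R$, and $R\to k$ is a ring homomorphism to a field, then
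\[
\dim H_i(C_*\otimes\operatorname{Frac}R)\leq\dim H_i(C_*\otimes k).
\]
Indeed, the rank of a matrix cannot increase under specialization.

Let $W_n$ be the $n$-fold cyclic cover of $W$, whose boundary is $M_n$. For each complex $n$th root of unity $\xi$, apply the principle to $\Z[\xi]\to\F_p$, $\xi\mapsto1$. It shows that every eigenspace of the deck transformation on $H_2(W_n;\C)$ or $H_2(W_n,M_n;\C)$ has dimension at most $b$. In particular $b_2(W_n)\leq nb$.

The ring $\Z_q$ of $q$-adic integers contains all $n$th roots of unity, so homology with $\Z_q$ coefficients splits into eigenspaces. Let $H$ and $H'$ be the eigenspaces of $H_1(M_n;\Z_q)$ whose eigenvalues reduce to $\theta$ and $\theta^{-1}$; they coincide if $n=2$. They are finite and are dual under the linking form. Each requires exactly $d_\theta(J)$ generators.

We claim that $H$ and $H'$ do not both map to zero in $H_1(W_n;\Z_q)$. Suppose that they do. Then the corresponding eigenspace $A$ of $H_2(W_n,M_n;\Z_q)$ maps onto $H$. A torsion element $x\in A$ is Poincar\'e dual to the Bockstein of a class $\alpha\in H^1(W_n;\Q/\Z)$. The linking number of $\partial x$ with $y\in H'$ is, up to sign, the value of $\alpha$ on the image of $y$ in $W_n$, and so it vanishes. Hence $\partial x=0$. Thus $H$ is a quotient of $A/\text{torsion}$, which has rank at most $b$. This contradicts $b<d_\theta(J)$ and proves the claim.

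It follows that one of $H,H'$ has a nonzero homomorphism to $\F_q$ which vanishes on its kernel in $H_1(W_n;\Z_q)$. Extend this homomorphism by zero on the other eigenspaces. The result is $\chi_\rho$ for a nontrivial $\theta^{\pm1}$-coloring $\rho$, and it vanishes on the whole kernel of $H_1(M_n)\to H_1(W_n)$. Since $\Z[1/q]/\Z$ is divisible, $\chi_\rho$ extends to $H_1(W_n)\to\Z/q^k$ for some $k$. The map to $\Z$ extends as well, using $H_1(W)=\Z$.

Finally, let $\zeta$ be a primitive $q^k$th root of unity. Specializing first along $\Z[\zeta][t^{\pm1}]\to\F_q(t)$, and then along $\F_q[s^{\pm1}]\to\F_q$, gives
\[
\dim H_2(W_n;\C(t))\leq\dim H_2(W_n;\F_q(t))=n\dim H_2(W;\F_q(s))\leq nb.
\]
Here $s$ generates $H_1(W)$ and $t=s^n$. By (CG1), $|\sigma(J,\chi_\rho)|\leq2nb$.
\end{proof}

\section{Doubling a tangle with a rotation}\label{sec:double}

Fix integers $n\geq2$ and $j\geq1$. Let $B$ be the unit ball in $\C\times\mathbb{R}$, let $S=\partial B$, and let $r(z,h)=(e^{2\pi i/n}z,h)$. Let $T_0\subset B$ be the trivial tangle consisting of the axis $a$ of $r$ and of $2nj$ small boundary-parallel arcs, which form $2j$ free orbits of $r$. Orient $T_0$ so that it is $r$-invariant. Then $\partial T_0$ consists of the two poles, which have opposite signs, and of $4j$ free orbits, on each of which the sign is constant.

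Let $D\subset\C$ be the unit disk, and let a generator of $\Z/n$ act on $S\times D$ by $(x,y)\mapsto(rx,e^{2\pi i/n}y)$. Put $I=\{e^{i\alpha}:0\leq\alpha\leq\pi/n\}\subset\partial D$. The set $S\times I$ embeds in the boundary of the quotient, so we can form
\[
\mathcal{O}=\bigl((S\times D)/(\Z/n)\bigr)\cup_{S\times I}(B\times I).
\]
This is an oriented 4-dimensional orbifold with two singular points, whose links are lens spaces. The first piece is homotopy equivalent to the sphere $S/r$, and the second attaches a 3-cell by a map of degree $n$. Hence $\mathcal{O}$ has the rational homology of a point.

The boundary of $\mathcal{O}$ consists of the two balls $B_+$ and $B_-$ of $B\times\partial I$, joined by a collar. It is a 3-sphere, obtained by gluing two oppositely oriented copies of $B$ along $r^{\pm1}$.

\begin{defn}
Let $T\subset B$ be a tangle with $\partial T=\partial T_0$ as signed sets. Put
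\[
F(T)=\bigl((\partial T\times D)/(\Z/n)\bigr)\cup(T\times I)\subset\mathcal{O}.
\]
The link $K(T)=\partial F(T)\subset S^3$ is the \emph{rotated double} of $T$. We call $T$ \emph{admissible} if $K(T)$ is a knot.
\end{defn}

The link $K(T)$ meets $B_+$ in $T$ and meets $B_-$ in the reversed mirror image of $T$. The surface $F(T)$ is oriented, because $r$ preserves the signs of the endpoints. It has two cone points of order $n$, at the singular points of $\mathcal{O}$.

Suppose that $T$ is admissible. Then $T$ has no closed components, so it consists of $2nj+1$ arcs. Every component of $F(T)$ meets $K(T)$, so $F(T)$ is connected. It is built from $4j+2$ disks and $2nj+1$ bands. Its underlying surface thus has Euler characteristic $1-2(n-2)j$, and
\begin{equation}\label{eq:genus}
\operatorname{genus}F(T)=(n-2)j.
\end{equation}
In the 4-ball we have a weaker estimate.

\begin{lem}\label{lem:g4}
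If $T$ is admissible, then $g_4(K(T))\leq nj$.
\end{lem}
\begin{proof}
Push the small arcs of $T_0$ to an $r$-invariant family of $2nj$ disjoint arcs in $S$. Perform an oriented band move on $K(T)$ along each of them. The new link meets $S$ only at the poles. It is the union of a tangle $\widehat T$ with two endpoints and its mirror image, glued by $r^{\pm1}$. Since $r$ is isotopic to the identity fixing the poles, this link is the boundary of $\widehat T\times[0,1]\subset B\times[0,1]$, which is a disk together with some annuli. Adding the bands gives a connected surface for $K(T)$ in the 4-ball, with Euler characteristic $1-2nj$.
\end{proof}

The next proposition shows that a satellite can make use of the smaller genus \eqref{eq:genus}, provided that its winding number is a multiple of $n$.

\begin{prop}\label{prop:upper}
Let $Q$ be a pattern whose winding number $v$ is divisible by $n$. There is a constant $C(Q,n)$ such that, for every $j$ and every admissible $T$,
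\[
\hn{Q(K(T))}\leq(n-2)j+C(Q,n).
\]
\end{prop}
\begin{proof}
Write $K=K(T)$, $F=F(T)$ and $g=(n-2)j$. Let $\mu,\lambda$ be the meridian and longitude of $K$. We turn the exterior of $F$ into a filling of $Q(K)$ in four steps.

\emph{Step 1: the exterior.} Let $B_T$ be the exterior of $T$, chosen so that $\Sigma=S\cap B_T$ is $r$-invariant. The exterior of $F$ is
\[
X=\bigl((\Sigma\times D)/(\Z/n)\bigr)\cup_{\Sigma\times I}(B_T\times I).
\]
It is a smooth manifold, since $r$ acts freely on $\Sigma$. It lies in the complement of the singular points of $\mathcal{O}$, whose second rational homology vanishes. Hence $b^\pm(X)=0$. The boundary of $X$ is $E(K)\cup N$, where $N$ is Seifert fibered over $F$, with regular fiber $\mu$ and two exceptional fibers of multiplicity $n$.

By van Kampen's theorem,
\[
\pi_1(X)=\pi_1(B_T)*_{\pi_1(\Sigma)}\pi_1(\Sigma/r).
\]
The group $\pi_1(B_T)$ is normally generated by meridians of $T$. The group $\pi_1(\Sigma/r)$ is normally generated by the boundary circles of the planar surface $\Sigma/r$. The two polar circles represent the exceptional fibers, and the other circles are meridians. So $\pi_1(X)$ is normally generated by $\mu$ and the two exceptional fibers.

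We next define a class $\varphi\in H^1(X;\Z)$ with $\varphi(\mu)=n$. Let $\gamma$ be a component of the oriented boundary of $\Sigma/r$, and let $\widetilde\gamma$ be a component of $\partial\Sigma$ above it. Set $\varphi(\gamma)=\lk(\widetilde\gamma)$ if $\gamma$ is polar, and $\varphi(\gamma)=n\lk(\widetilde\gamma)$ otherwise. These values add up to zero, because the signs of the poles cancel and so do the signs of the free orbits. They therefore define a class on $\Sigma/r$. A polar circle is covered $n$ times by its preimage, so this class pulls back to $n\lk$ on $\Sigma$. It extends over $B_T$ as $n\lk$, which defines $\varphi$.

\emph{Step 2: removing the genus.} We use the standard device of attaching the product of a handlebody and a circle; see \cite{COT,Cha08}. Choose a subsurface $F_0$ in the interior of $F$, with genus $g$ and one boundary component, which misses the cone points. Identify the part of $N$ above it with $F_0\times S^1$.

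The restriction of $\varphi$ to $F_0\times\{1\}$ vanishes on some cut system. Indeed, if it is nonzero, it is a multiple of the intersection number with a nonseparating simple closed curve, and we extend that curve to a cut system. Let $H$ be the handlebody determined by the cut system, so that $F_0$ is the complement of a disk in $\partial H$. Put
\[
X'=X\cup_{F_0\times S^1}(H\times S^1).
\]
The class $\varphi$ extends over $X'$, and $\pi_1(X)\to\pi_1(X')$ is onto. Since $H_1(H,F_0)=0$ and $H_2(H,F_0)\cong\Z^g$, we have $H_2(X',X;\Q)\cong\Q^g$. Lemma~\ref{lem:bplus} gives
\[
b^\pm(X')\leq g.
\]

Now $\partial X'=E(K)\cup Z$, where $Z$ is Seifert fibered over a disk with two exceptional fibers of multiplicity $n$. By Step 1, the image of $\pi_1(Z)$ normally generates $\pi_1(X')$. There are finitely many such Seifert fibrations for a given $n$, and each has $b_1(Z)=1$. The class $\varphi|_Z$ is determined by its value $n$ on the fiber $\mu$. The slope $\lambda$ is determined by $\varphi(\lambda)=0$, which holds because $\lambda$ is nullhomologous in $E(K)$. So there are only finitely many possibilities for $(Z,\mu,\lambda,\varphi|_Z)$, and their list does not depend on $j$ or $T$.

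\emph{Step 3: changing the boundary.} Write $M_{Q(K)}=E(K)\cup Z_Q$, where $Z_Q$ is obtained by surgery on $Q$ in the solid torus. Linking number with $Q(K)$ restricts to a class on $Z_Q$ with value $v$ on $\mu$ and value $0$ on $\lambda$. Neither $Z_Q$ nor this class depends on $K$.

The class $(v/n)\varphi$ is integral and has the same values on $\mu$ and $\lambda$. The two classes therefore combine to an integral class on the closed 3-manifold $-Z\cup Z_Q$. The oriented bordism group $\Omega_3(S^1)$ is zero. Hence this 3-manifold bounds a compact connected smooth 4-manifold $Y$ over which the class extends. We fix one such $Y$ for each of the finitely many possibilities in Step 2.

Put $X''=X'\cup_ZY$. Then $\partial X''=M_{Q(K)}$, and there is a class $\psi\in H^1(X'';\Z)$ with value $1$ on a meridian $\mu'$ of $Q(K)$. The image of $\pi_1(Y)$ normally generates $\pi_1(X'')$. By Lemma~\ref{lem:bplus},
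\[
b^\pm(X'')\leq g+\dim H_2(Y,Z;\Q).
\]

\emph{Step 4: surgery.} Choose generators $\gamma_1,\dots,\gamma_k$ of $\pi_1(Y)$. Let $W$ be obtained from $X''$ by surgery on disjoint interior circles representing the elements $\gamma_i(\mu')^{-\psi(\gamma_i)}$. Then $\mu'$ normally generates $\pi_1(W)$. The class $\psi$ survives the surgeries, so $H_1(W)$ is infinite cyclic and generated by $\mu'$. Thus $W$ is a smooth filling of $Q(K)$.

Each surgery removes $S^1\times D^3$ and attaches $D^2\times S^2$. By the two inequalities in Lemma~\ref{lem:bplus}, it raises $b^\pm$ by at most one. Therefore
\[
\hn{Q(K)}\leq g+\dim H_2(Y,Z;\Q)+k.
\]
Take $C(Q,n)$ to be the largest value of $\dim H_2(Y,Z;\Q)+k$ over our finite list.
\end{proof}

\section{Colorings of a rotated double}\label{sec:color}

Let $w$, $p$, $n$ and $j$ be as in Theorem~\ref{thm:quant}. By Dirichlet's theorem, there is a prime $q\equiv1+n\pmod{pn}$. The Sylow $p$-subgroup of $\F_q^\times$ then has order exactly $n$. Let $\theta$ generate it, and put $\omega=\theta^w$. Since $n/p$ divides $w$ and $n$ does not, $\omega$ has order $p$. Every $n$th power in $\F_q^\times$ has order prime to $p$, so
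\begin{equation}\label{eq:noroot}
\text{neither $\omega$ nor $\omega^{-1}$ is an $n$th power in }\F_q.
\end{equation}
In this section, a coloring means an $\omega$-coloring or an $\omega^{-1}$-coloring.

Since $T_0$ is $r$-invariant, $K(T_0)$ is an unlink with $2nj+1$ components. We first describe a move which joins components without losing colorings. For each nonzero integer $k$ there is a twist knot with Alexander polynomial $k(t-1)^2+t$. Choose $k$ so that this polynomial vanishes at $\omega$ in $\F_q$. By symmetry it also vanishes at $\omega^{-1}$.

Write this twist knot as a union of two trivial two-string tangles $\tau$ and $\tau'$. For either parameter, the colorings of $\tau$ form a 2-dimensional space, which injects into the colorings of the four-punctured sphere. The same is true of $\tau'$. The twist knot has a nontrivial coloring, so the two subspaces meet in dimension at least $2$, and hence they coincide. In other words, a coloring of the sphere extends over $\tau$ if and only if it extends over $\tau'$, and the extensions are unique.

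Given a ball which meets a link or tangle in a trivial two-string tangle, identify that tangle with $\tau$ and replace it by the reversed mirror image of $\tau'$. Call this move a \emph{switch}. By van Kampen's theorem, a switch induces an isomorphism between the spaces of colorings, which does not change a coloring outside the ball. The mirror image move has the same property. The tangles $\tau$ and $\tau'$ pair their endpoints differently, because their union is a knot. So a switch between two different components of a link merges them.

\begin{lem}\label{lem:base}
There is an admissible tangle $T_1$ with the following properties.
\begin{enumerate}
\item The knot $K(T_1)$ has $d_\omega=2nj$.
\item A coloring of $T_1$ is determined by its restriction to $S\setminus\partial T_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Both properties hold for $T_0$ and the unlink $K(T_0)$, and both are preserved by switches in $B$. We only need to choose switches, in disjoint balls, which make the rotated double connected. A switch can be made between any two arcs of $T_0$, in a neighborhood of a path joining them.

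Name the components of $K(T_0)$ after their arcs in $B_+$. Index each orbit of small arcs by $\Z/n$, so that the copy in $B_-$ of the arc $x_i$ belongs to the component $x_{i+1}$. A switch in $B$ produces two switches of $K(T_0)$. If it involves $x_i$ and $y_l$, these join $x_i$ to $y_l$ and $x_{i+1}$ to $y_{l+1}$. If it involves $a$ and $x_i$, they join $a$ to $x_i$ and to $x_{i+1}$.

Group the $2j$ orbits into pairs $\{x_i\},\{y_i\}$. If $n$ is even, make the switches
\[
(a,x_{2i}),\quad(a,y_{2i}),\qquad0\leq i<n/2,
\]
for each pair. If $n$ is odd, make the switch $(x_{n-1},y_0)$ together with
\[
(a,x_{2i}),\quad(a,y_{2i+2}),\qquad0\leq i\leq(n-3)/2.
\]
In the even case, each $x_i$ and each $y_i$ is joined once to $a$. In the odd case this holds for all of them except $x_{n-1}$ and $y_1$, which are joined to $y_0$ and $x_0$ respectively. In both cases the switches are the edges of a spanning tree on the set of components of $K(T_0)$. Each one therefore merges two components, and the result is a knot.
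\end{proof}

Write $K_0=K(T_1)$. A \emph{test disk} is a disk in the interior of $B$ which meets $T_1$ transversely in two points of opposite sign. Its boundary $e$ has copies $e^+\subset B_+$ and $e^-\subset B_-$, and both have linking number zero with $K_0$. The next lemma says that a nontrivial coloring never looks the same in the two balls. It is the only place where \eqref{eq:noroot} is used.

\begin{lem}\label{lem:test}
For every nontrivial coloring $\rho$ of $K_0$, there is a test disk such that exactly one of $\rho(e^+)$ and $\rho(e^-)$ is the identity.
\end{lem}
\begin{proof}
Choose a basepoint $x$ on a small circle of latitude $\gamma\subset S$ around the north pole. Put $G=\pi_1(B\setminus T_1,x)$ and $\Pi=\pi_1(S\setminus\partial T_1,x)$. The rotation $r$, together with the arc of $\gamma$ from $x$ to $rx$, induces an automorphism $r_\#$ of $\Pi$. Its $n$th power is conjugation by $\gamma$, and $\lk(\gamma)=\pm1$.

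Restricting $\rho$ to $B_+$ and $B_-$ gives colorings $\rho_+$ and $\rho_-$ of $T_1$, each defined up to conjugation. After possibly exchanging their names, $\rho_-|_\Pi$ is conjugate to $\rho_+|_\Pi\circ r_\#$. If $\rho$ were trivial on the punctured sphere, it would fix the same point on both balls by Lemma~\ref{lem:base}(2), and so it would be trivial. Hence $\rho_+|_\Pi$ and $\rho_-|_\Pi$ are nontrivial.

Suppose that no test disk has the required property. Let $\mathcal{M}\subset G$ be the set of all conjugates of positive meridians. For $m_1,m_2\in\mathcal{M}$, the element $m_1m_2^{-1}$ is freely homotopic to the boundary of a test disk. To construct one, make the path between the two meridians embedded, and join two small meridian disks by a thin band along it, twisted so that the two intersection points have opposite signs. Our assumption therefore gives
\begin{equation}\label{eq:same}
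\rho_+(m_1)=\rho_+(m_2)\iff\rho_-(m_1)=\rho_-(m_2).
\end{equation}

For $m\in\mathcal{M}$, the affine map $\rho_\pm(m)$ is determined by its fixed point $c_\pm(m)\in\F_q$. These points satisfy
\[
c_\pm(gmg^{-1})=\rho_\pm(g)\bigl(c_\pm(m)\bigr).
\]
By Lemma~\ref{lem:image}, both maps $c_\pm\colon\mathcal{M}\to\F_q$ are onto. By \eqref{eq:same}, there is a permutation $f$ of $\F_q$ with $c_-=f\circ c_+$. The displayed identity then shows that $\rho_-(g)=f\rho_+(g)f^{-1}$ for all $g\in G$. Passing to commutator subgroups, we see that $f$ normalizes the group of translations. Since $q$ is prime, $f$ is affine.

Consequently there is an element $h\in\Aff(\F_q)$ such that
\[
\rho_+(r_\#g)=h\rho_+(g)h^{-1}\qquad\text{for all }g\in\Pi.
\]
Iterating $n$ times shows that $h^n$ and $\rho_+(\gamma)$ act in the same way on $\rho_+(\Pi)$ by conjugation. By Lemma~\ref{lem:image}, $h^n=\rho_+(\gamma)$. The linear part of $h$ is then an $n$th root of $\omega^{\pm1}$, which contradicts \eqref{eq:noroot}.
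\end{proof}

\section{Comparing satellite operators}\label{sec:proofs}

We keep the notation of Section~\ref{sec:color}, and start with the quantitative theorem.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $R$ be the $(w,1)$-cable of $K_0$. By Lemmas~\ref{lem:cable} and~\ref{lem:base}, $d_\theta(R)=2nj$. List all nontrivial $\theta$-colorings and $\theta^{-1}$-colorings of $R$ as $\rho_1,\dots,\rho_\ell$. Each of them restricts to a nontrivial coloring of $K_0$.

For each $i$, choose a test disk for $\rho_i$ as in Lemma~\ref{lem:test}, and call its boundary $e_i$. A test disk can be shrunk to a thin neighborhood of an arc, so we may take these disks to be disjoint. We take the cable $R$ in a thin tubular neighborhood of $K_0$. The curves $e_i^\pm$ then form an unlink in $S^3$, and each has linking number zero with $R$. For $\rho$ in our list, define
\[
\varepsilon_i(\rho)=
\begin{cases}
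1&\text{if }\rho(e_i^+)\neq1\text{ and }\rho(e_i^-)=1,\\
-1&\text{if }\rho(e_i^+)=1\text{ and }\rho(e_i^-)\neq1,\\
0&\text{otherwise.}
\end{cases}
\]
By construction, $\varepsilon_i(\rho_i)\neq0$.

Let $L$ be a knot whose Levine--Tristram signature equals $2$ at every nontrivial $q$th root of unity. For example, take a suitable mirror image of the twist knot with polynomial $k(t-1)^2+t$, where $k$ is large; its two roots lie on the unit circle close to $1$. Choose an integer $A$ with
\[
2nA>4n^2j+\max_i|\sigma(R,\chi_{\rho_i})|,
\]
and let $L_i$ be the connected sum of $2^iA$ copies of $L$.

Let $T$ be obtained from $T_1$ by infection along each $e_i$ by $L_i$. This does not change the endpoints or the way they are connected, so $T$ is admissible. We claim that $K=K(T)$ has the required properties. The estimate for $Q(K)$ is Proposition~\ref{prop:upper}. Since $U_{w,1}$ is the unknot, Lemmas~\ref{lem:basic}(2) and~\ref{lem:g4} give
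\[
\tn{K_{w,1}}\leq\hn{K_{w,1}}\leq\hn{K}\leq nj.
\]
It remains to prove that $\tn{K_{w,1}}\geq nj$.

The balls $B_+$ and $B_-$ have opposite orientations. Hence $K_{w,1}$ is obtained from $R$ by infection along each $e_i^+$ by $L_i$, and along each $e_i^-$ by the mirror image of $L_i$. By (CG2), the characters of the $n$-fold branched covers of $K_{w,1}$ and $R$ are identified, together with their eigenspaces. In particular $d_\theta(K_{w,1})=2nj$. By \eqref{eq:lifts}, a character $\chi_\rho$ vanishes on all lifts of $e_i^\pm$ if $\rho(e_i^\pm)=1$, and on none of them otherwise. Applying (CG2) to each curve in turn, we obtain
\[
\sigma(K_{w,1},\chi_\rho)=\sigma(R,\chi_\rho)+2nA\sum_{i=1}^\ell2^i\varepsilon_i(\rho).
\]
For every $\rho$ in our list, some $\varepsilon_i(\rho)$ is nonzero. The last nonzero term of the sum is larger in absolute value than all earlier terms together, so the sum is a nonzero integer. By the choice of $A$,
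\[
|\sigma(K_{w,1},\chi_\rho)|>4n^2j=2n\,d_\theta(K_{w,1})
\]
for every nontrivial $\theta^{\pm1}$-coloring. Proposition~\ref{prop:lower} now gives $2\tn{K_{w,1}}\geq2nj$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|\cdot\|$ be either norm, and let $w$ and $v$ be the winding numbers of $P$ and $Q$.

Suppose first that $w=kv$. Choose a pattern $P'$ of winding number $k$. The composite $P'\circ Q$ has winding number $w$, so Lemma~\ref{lem:basic} gives a constant $C'$ with
\[
\|P(K)\|\leq\|P'(Q(K))\|+C'\leq\|Q(K)\|+\|P'(U)\|+C'.
\]

Now suppose that $v$ does not divide $w$. Then $w\neq0$. Reversing $P$ does not change the norms of its satellites, so we may assume that $w\geq1$. There is a prime $p$ such that the smallest power $n$ of $p$ not dividing $w$ divides $v$. Let $K^{(j)}$ be the knot given by Theorem~\ref{thm:quant} for $w$, $p$ and $j$. By Lemma~\ref{lem:basic}(1), there is a constant $C'$, depending only on $P$, with $\|P(K^{(j)})\|\geq nj-C'$. Therefore
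\[
\|P(K^{(j)})\|-\|Q(K^{(j)})\|\geq2j-C'-C(Q,n),
\]
which tends to infinity with $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
If $w=\pm1$, then $P$ is a bounded distance from the identity or from reversal, by Lemma~\ref{lem:basic}(1). Both of these maps preserve $d$.

Otherwise, let $p$ be a prime dividing $w$. Apply Theorem~\ref{thm:quant} with cabling parameter $1$, so that $n=p$, and with $Q=P$. We obtain knots $K^{(j)}$ such that
\[
d(K^{(j)},U)=pj,\qquad d(P(K^{(j)}),P(U))\leq(p-2)j+C(P,p)+\hn{P(U)}.
\]
Both remaining assertions follow by letting $j\to\infty$.
\end{proof}

\begin{exmp}
Take $w=1$ and $n=3$. We may choose $q=7$ and $\theta=\omega=2$; the nonzero cubes in $\F_7$ are $\pm1$, which confirms \eqref{eq:noroot}. The polynomial $2t^2-5t+2$ vanishes at $2$, so the switch can be taken from the stevedore knot. The construction gives knots with
\[
\hn{K}=g_4(K)=3j,\qquad\hn{K_{3,1}}\leq j+C,
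\]
where $C$ does not depend on $j$.
\end{exmp}

\begin{exmp}
Take $w=2$ and $n=4$. Here $q=5$, $\theta=2$ and $\omega=-1$ work, and the switch comes from the figure-eight knot. We obtain knots with
\[
\hn{K_{2,1}}=4j,\qquad\hn{K_{4,1}}\leq2j+C.
\]
Similarly, the choices $w=3$, $n=9$, $q=19$ and $\theta=4$ give knots with
\[
\hn{K_{3,1}}=9j,\qquad\hn{K_{9,1}}\leq7j+C.
\]
\end{exmp}

\end{document}
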